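\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ge}{\varepsilon}
\newcommand{\Pin}{P_{\infty}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\res}{\mathrm{res}}

\begin{document}

\title{\bf Optimally repairing algebraic geometry codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Algebraic geometry codes are nearly MDS and allow unboundedly many storage nodes over a fixed field $\F_q$. Jin, Luo and Xing showed that the one-point codes of rate $1-\Ge$ from the Garcia-Stichtenoth tower can be repaired by downloading about $\frac12\log q+\log\frac1\Ge$ bits per surviving node. In this paper we remove the term $\frac12\log q$ and prove a matching lower bound. For even $q$, the least number of bits that suffices from each node is exactly $\lceil\log\frac1\Ge\rceil$, unless $\Ge$ lies within $\frac2{\sqrt q-1}$ of a power of $2$. The lower bound extends that of Guruswami and Wootters, with no loss, from linear to arbitrary repair schemes. We also give asymptotically good codes whose total bandwidth is within $\frac{\log q}{q-1}+o(1)$ bits per node of the optimum, and secret sharing schemes with unboundedly many players whose bandwidth is exactly optimal. As a further consequence, the known repair schemes for full-length Reed-Solomon codes of redundancy $p^l$ in characteristic $p$ are optimal even among nonlinear schemes.
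\end{abstract}

\section{Introduction}
A distributed storage system places each coordinate of a codeword on its own node. When a node fails, its content must be rebuilt from messages sent by the others, and the total length of these messages is the repair bandwidth \cite{DGWWR10}. We determine this cost for long algebraic geometry (AG for short) codes over a fixed alphabet.

\subsection{Definition}
Throughout, $p$ is a prime, $q=p^t$, $[n]=\{1,\dots,n\}$, and $\log$ has base $2$. Let $C\subsetneq\F_q^n$ be a linear code, let $i\in[n]$ and let $S\subseteq[n]\setminus\{i\}$. A \emph{repair scheme} for coordinate $i$ with helper set $S$ is a family of maps
\[\varphi_j:\F_q\to\Sigma_j\qquad(j\in S)\]
into finite sets such that $(\varphi_j(c_j))_{j\in S}$ determines $c_i$ for every $c\in C$. We always write $M_j=|\Sigma_j|$. Helper $j$ sends $\log M_j$ bits, and the \emph{bandwidth} is $\sum_{j\in S}\log M_j$. We say that helper $j$ sends $b$ symbols of $\F_p$ if $M_j\le p^b$. The scheme is \emph{linear} if all $\varphi_j$ are $\F_p$-linear. Unless stated otherwise, $S=[n]\setminus\{i\}$; an idle helper has $M_j=1$.

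Following \cite{JLX17}, we call $C$ a \emph{strong $[n,m,d]$-regenerating code} with bandwidth $B$ if every coordinate is determined by any $m$ others, and can be repaired from any $d$ others with each sending $B/d$ bits. If only the total download is bounded by $B$, the code is called \emph{weak}.

\subsection{Motivation}
The length of a nontrivial MDS code is bounded in terms of its alphabet size. AG codes over a square field escape this restriction while losing only about $1/\sqrt q$ in relative distance and relative dual distance. This matters in particular for linear secret sharing with small shares and many players. There the dual distance governs privacy, and repairing a coordinate means reconstructing the secret. It is natural to ask whether the unbounded length has to be paid for in bandwidth.

\subsection{Known results}
Guruswami and Wootters \cite{GW16}, and then Dau and Milenkovic \cite{DM17}, repaired Reed-Solomon (RS for short) codes of length $q$ and rate $1-\Ge$, for $\Ge$ a power of $p$, with $\log\frac1\Ge$ bits per helper. They proved that no linear scheme does better.

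Jin, Luo and Xing \cite{JLX17} extended the method to AG codes. Their main result concerns one-point codes of rate $1-\Ge$ from the Garcia-Stichtenoth tower, where $\Ge=q^{\tau-1/2}\ge\frac2{\sqrt q-1}$. It gives weak regenerating codes with bandwidth
\begin{equation}\label{eq:JLX}
(n-1)(1-\tau)\log q=(n-1)\Bigl(\frac12\log q+\log\frac1\Ge\Bigr).
\end{equation}
Their lower bound for linear schemes is about $(n-1)\log\frac1\Ge$. For fixed $\Ge$, the ratio of the two bounds tends to infinity with $q$. Carvalho, L\'opez and Matthews \cite{CLM22} later gave a trace repair scheme on norm-trace curves, where the length is bounded in terms of $q$. We know of no improvement of \eqref{eq:JLX} for AG codes of unbounded length.

The lower bounds of \cite{GW16,DM17} have recently been extended to MDS array codes and complemented by further inequalities \cite{LW26,Wu26,ZLH26}. All of these results assume linear repair. The power of nonlinear repair was raised as a question in \cite{GW16}, and Con and Tamo \cite{CT22} showed that it can beat linear repair over prime fields. For fixed $q$ and growing $n$, the earlier bounds known to us for arbitrary schemes, namely the cut-set bound \cite{DGWWR10} and the privacy bound of \cite[Section 1.4]{JLX17}, give at most about one bit per helper.

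\subsection{Our result}
The following is proved in Theorem \ref{thm:main} and Corollary \ref{cor:GS}. It concerns the same codes and the same range of $\Ge$ as \eqref{eq:JLX}.

\begin{quote}
{\bf Main result:} {\it Let $q$ be a square and put $\gamma=\frac1{\sqrt q-1}$. Let $C$ be a one-point code of length $n$ and rate $1-\Ge$ from the Garcia-Stichtenoth tower, as in Corollary \ref{cor:GS}, with $\Ge\ge2\gamma$.
\begin{itemize}
\item[\rm(i)] Every coordinate has a linear repair scheme in which each helper sends $\lceil\log_p\frac{1+\gamma}{\Ge-\gamma}\rceil$ symbols of $\F_p$. This is less than $\log\frac1\Ge+\log(3p)$ bits, and never more than $\frac12\log q$ bits.
\item[\rm(ii)] Every repair scheme, linear or not, has bandwidth at least
\[(n-1)\log\frac1{\Ge+\gamma+1/q}\ge(n-1)\Bigl(\log\frac1\Ge-1\Bigr).\]
\item[\rm(iii)] If $\Ge$ is at distance at least $2\gamma$ from every power of $p$, then the least number of $\F_p$-symbols that suffices from each helper is exactly $\lceil\log_p\frac1\Ge\rceil$.
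\end{itemize}}
\end{quote}

The values of $\Ge$ excluded in (iii) have total measure $O(q^{-1/2}\log q)$. There is also a version for every non-prime $q$ (Remark \ref{rmk:nonsquare}). The lower bounds come from the inequality
\begin{equation}\label{eq:LB}
\sum_{j\in S}\Bigl(1-\frac1{M_j}\Bigr)\ge\Bigl(1-\frac1q\Bigr)(\delta^\perp-1),
\end{equation}
which we prove for every repair scheme of every linear code with dual distance $\delta^\perp$. For linear schemes, \eqref{eq:LB} is the averaging inequality behind the bounds of \cite{GW16,DM17,Wu26}; it appears as a Plotkin-type constraint in \cite{ZLH26}. What is new is that linearity is not needed.

\begin{rmk}
Part (iii) settles the strong model with $d=n-1$ for the stated values of $\Ge$. If helpers may send unequal amounts, (i) and (ii) determine the optimum only up to an additive constant per helper, depending on $p$. For a geometric sequence of rates, Section \ref{sec:split} reduces this gap to $\frac{\log q}{q-1}+o(1)$, and to zero at one distinguished coordinate. Our scheme also works with $d<n-1$ helpers, but we do not claim that it is optimal there. The lower bound concerns schemes as defined above, which are exact and non-interactive.
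\end{rmk}

\subsection{Comparison with earlier schemes}
In the notation of \eqref{eq:JLX}, we replace $(1-\tau)\log q$ by $(\frac12-\tau)\log q+O_p(1)$. Since \eqref{eq:JLX} always exceeds $\frac12\log q$ bits per helper, the improvement is strict throughout its range. Our regenerating codes are moreover strong, and the storage per node is unchanged. Up to an additive constant, the download per helper equals that of a full-length RS code of the same rate, although the length is unbounded.

\subsection{Our approach}
The scheme of \cite{JLX17} uses the functions $L(\zeta h)/h$, where $L$ is a subspace polynomial and $h$ vanishes at the failed place $P_i$. There $h$ is supplied by the Riemann-Roch theorem, so its degree is only known to be at most $\g+1\approx n/\sqrt q$, where $\g$ is the genus. This is the source of the term $\frac12\log q$. We take instead a translate of the first coordinate of the tower, which has degree about $n/q$. A coordinate function is used in the same way on norm-trace curves in \cite{CLM22}.

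Dividing by such an $h$ forces the helpers at its other zeros to send their whole symbols. To avoid this we do not divide. We multiply $L(\zeta h)$ by a differential whose only multiple pole among the evaluation places is at $P_i$. The other zeros of $h$ then send nothing.

For the lower bound, we regard the messages as shares of the lost symbol and study their distributions with the Laplacian of a Hamming graph. This adapts the eigenvalue argument of Friedman \cite{Fr92} and Bierbrauer \cite{Bi95} for orthogonal arrays and resilient functions. The messages need not be uniformly distributed, so we apply the argument to differences of distributions. Fourier analysis of such differences was used by Bogdanov, Guo and Komargodski \cite{BGK20} to bound share sizes when proper subsets of the players can reconstruct, a hypothesis that is not available here.

\subsection{Organization}
Section \ref{sec:prelim} collects background. Section \ref{sec:lower} proves \eqref{eq:LB}. Section \ref{sec:AG} presents the repair scheme and proves the main result. Section \ref{sec:split} treats codes that meet \eqref{eq:LB} exactly or almost exactly, including RS codes, and ends with an example.

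\section{Preliminaries}\label{sec:prelim}

\subsection{Background on finite fields}
For $0\le l\le t$, fix an $\F_p$-subspace $V\subseteq\F_q$ of dimension $l$. Its subspace polynomial has the form
\begin{equation}\label{eq:L}
L(X)=\prod_{v\in V}(X-v)=\sum_{u=0}^la_uX^{p^u}.
\end{equation}
Its roots are simple, so $a_0\ne0$. It defines an $\F_p$-linear map on $\F_q$ with kernel $V$, so $|L(\F_q)|=q/p^l$.

We use the repair criterion of \cite{GW16} in the following form.

\begin{lem}\label{lem:GW}
Let $\zeta\mapsto(w_1(\zeta),\dots,w_n(\zeta))$ be an $\F_p$-linear map from $\F_q$ to $C^\perp$. Suppose that $w_i$ is bijective and that $w_j=0$ for $j\notin S\cup\{i\}$. Then coordinate $i$ has a linear repair scheme with helper set $S$ and $M_j=|w_j(\F_q)|$.
\end{lem}
\begin{proof}
Let $\Tr$ be the trace from $\F_q$ to $\F_p$. Helper $j$ sends $\Tr(yc_j)$ for $y$ in an $\F_p$-basis of $w_j(\F_q)$. These messages determine
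\[\Tr(w_i(\zeta)c_i)=-\sum_{j\in S}\Tr(w_j(\zeta)c_j)\]
for all $\zeta$. Since $w_i$ is onto and the trace form is nondegenerate, they determine $c_i$.
\end{proof}

\subsection{Function fields and algebraic geometry codes}
The facts in this subsection are in \cite[Chapters 1, 2 and 4]{St09}. Let $F$ be a function field of genus $\g$ with full constant field $\F_q$. The \emph{degree} of a nonconstant $x\in F$ is $[F:\F_q(x)]$. It equals the degree of the pole divisor $(x)_\infty$. For a divisor $A$, let $\mL(A)$ be the space of functions $f$ with $(f)\ge-A$, and let $\Omega(A)$ be the space of differentials $\omega$ with $(\omega)\ge A$; both include $0$. By the Riemann-Roch theorem,
\begin{equation}\label{eq:RR}
\dim\Omega(A)=\g-1-\deg A\qquad\text{if }\deg A<0.
\end{equation}

Let $\mP=\{P_1,\dots,P_n\}$ be a set of rational places, and let $G$ be a divisor whose support avoids $\mP$. Put
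\begin{align*}
C_L(G,\mP)&=\{(f(P_j))_{j\in[n]}:\ f\in\mL(G)\},\\
C_\Omega(G,\mP)&=\{(\res_{P_j}\omega)_{j\in[n]}:\ \omega\in\Omega(G-P_1-\dots-P_n)\}.
\end{align*}

\begin{prop}\label{prop:AG}
The codes $C_L(G,\mP)$ and $C_\Omega(G,\mP)$ are dual to each other. Their minimum distances are at least $n-\deg G$ and $\deg G-2\g+2$, respectively. If $2\g-2<\deg G<n$, then $C_L(G,\mP)$ has dimension $\deg G-\g+1$.
\end{prop}

\subsection{Two towers}
The first tower is the one used in \cite{JLX17}.

\begin{prop}[\cite{GS96}]\label{prop:GS}
Let $q=r^2$ and $F_e=\F_q(x_1,\dots,x_e)$, where $x_{i+1}^r+x_{i+1}=x_i^r/(x_i^{r-1}+1)$. For $e\ge2$, the function $x_1$ has degree $r^{e-1}$ in $F_e$, and $1\le\g(F_e)\le r^e$. The function $x_1$ has a unique pole $\Pin$, which is rational. For each of the $q-r$ elements $\alpha\in\F_q$ with $\alpha^r+\alpha\ne0$, the place $x_1=\alpha$ splits completely in $F_e$.
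\end{prop}

The second tower exists over every non-prime field.

\begin{prop}[{\cite[Section 3]{BBGS15}}]\label{prop:BBGS}
Let $q=r^{u+v}$, where $r$ is a prime power and $u,v$ are coprime positive integers. Put $\gamma_q=\frac12\bigl(\frac1{r^u-1}+\frac1{r^v-1}\bigr)$. There are function fields $F_e\supseteq\F_q(x_1)$, $e\ge2$, with full constant field $\F_q$ and degrees $\mu_e=[F_e:\F_q(x_1)]\to\infty$, such that every place $x_1=\alpha$ with $\alpha\in\F_q^*$ splits completely in $F_e$, and
\[1\le\g(F_e)\le1+\gamma_q(q-1)\mu_e.\]
For $u=v=1$ this is the tower of \cite{GS95}. In that case $\gamma_q=\frac1{\sqrt q-1}$ and the pole of $x_1$ is totally ramified.
\end{prop}

\section{A lower bound for arbitrary repair schemes}\label{sec:lower}
We first prove a statement about probability distributions that involves no algebraic structure.

\begin{lem}\label{lem:spectral}
Let $\Sigma=\prod_{j\in S}\Sigma_j$ be a finite product of finite sets, with $|\Sigma_j|=M_j$, and let $T$ be a positive integer. Let $\pi_1,\dots,\pi_Q$ be probability distributions on $\Sigma$ with pairwise disjoint supports. Suppose that for every $J\subseteq S$ with $|J|<T$ they all have the same marginal on $J$. Then
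\[\sum_{j\in S}\Bigl(1-\frac1{M_j}\Bigr)\ge\Bigl(1-\frac1Q\Bigr)T.\]
\end{lem}
\begin{proof}
Denote the left-hand side by $\lambda$. Give $\mathbb R^\Sigma$ the inner product $\langle f,f'\rangle=\sum_{y\in\Sigma}f(y)f'(y)$. Let $E_j$ be the operator that averages a function uniformly over its $j$th argument. The $E_j$ are commuting orthogonal projections, so
\[\Delta=\sum_{j\in S}(I-E_j)\]
is positive semidefinite. The matrix of $E_j$ is nonnegative and its diagonal entries equal $1/M_j$. Hence the diagonal entries of $\Delta$ equal $\lambda$, and its other entries are nonpositive. It follows that
\begin{equation}\label{eq:pos}
\langle f,\Delta f\rangle\le\lambda\|f\|^2\qquad\text{whenever }f\ge0.
\end{equation}

For $J\subseteq S$, put $\Pi_J=\prod_{j\in J}(I-E_j)\prod_{j\notin J}E_j$. These are mutually orthogonal projections with sum $I$, and $\Delta\Pi_J=|J|\,\Pi_J$. Let $\bar\pi=\frac1Q\sum_s\pi_s$ and $f_s=\pi_s-\bar\pi$. The function $\bigl(\prod_{j\notin J}E_j\bigr)f_s$ is a constant multiple of the marginal of $f_s$ on $J$, and this marginal vanishes when $|J|<T$. Thus $\Pi_Jf_s=0$ for $|J|<T$, and
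\begin{equation}\label{eq:high}
\langle f_s,\Delta f_s\rangle=\sum_J|J|\,\|\Pi_Jf_s\|^2\ge T\|f_s\|^2.
\end{equation}

Put $N=\sum_s\|\pi_s\|^2>0$. Since the supports are disjoint, $\|\bar\pi\|^2=N/Q^2$. Therefore
\[\sum_s\|f_s\|^2=N-Q\|\bar\pi\|^2=\Bigl(1-\frac1Q\Bigr)N.\]
Using \eqref{eq:high}, then $\langle\bar\pi,\Delta\bar\pi\rangle\ge0$ and \eqref{eq:pos}, we obtain
\[T\Bigl(1-\frac1Q\Bigr)N\le\sum_s\langle f_s,\Delta f_s\rangle=\sum_s\langle\pi_s,\Delta\pi_s\rangle-Q\langle\bar\pi,\Delta\bar\pi\rangle\le\lambda N.\]
Dividing by $N$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $C\subsetneq\F_q^n$ be a linear code with dual distance $\delta^\perp$. Every repair scheme with a helper set $S$ of size $d\ge1$ satisfies \eqref{eq:LB}. Equivalently,
\[\frac1d\sum_{j\in S}\frac1{M_j}\le\rho:=1-\Bigl(1-\frac1q\Bigr)\frac{\delta^\perp-1}d.\]
In particular, its bandwidth is at least $d\log\frac1\rho$, and $M_j\ge1/\rho$ for some $j\in S$.
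\end{theorem}
\begin{proof}
Put $T=\delta^\perp-1$. There is nothing to prove if $T=0$, so assume $T\ge1$. Let $c$ be uniformly distributed in $C$. Any $T$ coordinates of $c$ are independent and uniform.

Let $i$ be the coordinate being repaired. For $s\in\F_q$, let $\pi_s$ be the distribution of $(\varphi_j(c_j))_{j\in S}$ conditioned on $c_i=s$. The messages determine $c_i$, so these $q$ distributions have disjoint supports. If $J\subseteq S$ and $|J|<T$, then $(c_j)_{j\in J}$ is independent of $c_i$. Hence the marginal of $\pi_s$ on $J$ does not depend on $s$. Lemma \ref{lem:spectral} with $Q=q$ now gives \eqref{eq:LB}. The bound on the bandwidth follows from the AM-GM inequality $\bigl(\prod_jM_j\bigr)^{-1/d}\le\frac1d\sum_j1/M_j$.
\end{proof}

\begin{rmk}
The proof uses only that any $T$ coordinates are independent and uniform. It therefore applies, with $T=k$, to every MDS code with $Q^k$ words over an alphabet of size $Q$, including array codes and nonlinear codes. For $d=n-1$ it gives $\sum_j1/M_j\le n-k-1+k/Q$. This inequality was known for linear repair of linear MDS array codes \cite{Wu26,ZLH26}.
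\end{rmk}

\section{Repairing AG codes}\label{sec:AG}
We begin with a scheme for an arbitrary function field and an arbitrary divisor. The genus does not appear in its hypothesis.

\begin{theorem}\label{thm:scheme}
Let $C=C_L(G,\mP)$, let $x\in F$ be a nonconstant function of degree $\mu$, and let $0\le l\le t$ and $d\le n-1$. Assume one of the following:
\begin{itemize}
\item[\rm(a)] $x$ has no pole in $\mP$, and $\deg G+p^l\mu\le d$;
\item[\rm(b)] $\deg G+(p^l+1)\mu\le d$.
\end{itemize}
Then for every $i\in[n]$ and every $S\subseteq[n]\setminus\{i\}$ of size $d$, coordinate $i$ has a linear repair scheme with helper set $S$ in which each helper sends $t-l$ symbols of $\F_p$.
\end{theorem}
\begin{proof}
Put $h=x-x(P_i)$ if $x$ is regular at $P_i$, and $h=1/x$ otherwise. Then $H=(h)_\infty$ has degree $\mu$, and $h$ has a zero of some order $\kappa\ge1$ at $P_i$. Let $S'$ be the set of $j\in S$ such that $h$ is regular at $P_j$. We have $S'=S$ in case (a) and $|S'|\ge d-\mu$ in case (b). In both cases $|S'|\ge\deg G+p^l\mu$, so the divisor
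\[A=G+p^lH-\sum_{j\in S'}P_j-\kappa P_i\]
has negative degree. By \eqref{eq:RR}, there is a differential $\omega\in\Omega(A-P_i)\setminus\Omega(A)$. The supports of $G$ and $H$ contain neither $P_i$ nor any $P_j$ with $j\in S'$. Hence $\omega$ has a pole of order exactly $\kappa+1$ at $P_i$, and at most a simple pole at each $P_j$ with $j\in S'$.

Let $L$ be as in \eqref{eq:L}. For $\zeta\in\F_q$ we have $L(\zeta h)\in\mL(p^lH-\kappa P_i)$, and so
\[L(\zeta h)\,\omega\in\Omega\Bigl(G-\sum_{j\in S'}P_j-P_i\Bigr).\]
Put $w_j(\zeta)=\res_{P_j}(L(\zeta h)\,\omega)$. By Proposition \ref{prop:AG}, the vector $(w_j(\zeta))_{j\in[n]}$ lies in $C^\perp$. It is supported on $S'\cup\{i\}$ and is $\F_p$-linear in $\zeta$.

For $j\in S'$, the function $h$ is regular at $P_j$ and the pole of $\omega$ is at most simple. Thus
\[w_j(\zeta)=L(\zeta h(P_j))\,\res_{P_j}\omega,\]
which gives $|w_j(\F_q)|\le|L(\F_q)|=p^{t-l}$.

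At $P_i$, the differential $h^{p^u}\omega$ has valuation $(p^u-1)\kappa-1$. It is therefore regular for $u\ge1$, and has a simple pole for $u=0$. Hence
\[w_i(\zeta)=a_0\,\zeta\,\res_{P_i}(h\omega),\qquad a_0\,\res_{P_i}(h\omega)\ne0.\]
So $w_i$ is bijective, and Lemma \ref{lem:GW} applies.
\end{proof}

\begin{rmk}
In (b) one may take $\mu$ to be the gonality of $F$. The scheme can be found without computing differentials. The proof shows that there are $v_j\in\F_q$ with
\[\zeta c_i+\sum_{j\in S'}v_jL(\zeta h(P_j))\,c_j=0\qquad\text{for all }c\in C,\ \zeta\in\F_q,\]
and any such $v_j$ give a scheme by Lemma \ref{lem:GW}. This is a linear system with $t\dim C$ equations. Given a generator matrix and the values $h(P_j)$, it can be solved with $O(tn^3)$ field operations.
\end{rmk}

We now combine the scheme with the lower bound.

\begin{theorem}\label{thm:main}
Let $\gamma\ge\frac1{q-1}$. Suppose that $\g\le\gamma n$, and that some nonconstant $x\in F$ with no pole in $\mP$ has degree $\mu\le(1+\gamma)n/q$. Let $2\g-2<\deg G<n$, and let $C=C_L(G,\mP)$ have rate $1-\Ge$ with $2\gamma\le\Ge<1$. Then the following hold for every coordinate.
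\begin{itemize}
\item[\rm(i)] There is a linear repair scheme in which each helper sends $b=\lceil\log_p\frac{1+\gamma}{\Ge-\gamma}\rceil$ symbols of $\F_p$. Moreover, $b\log p<\log\frac1\Ge+\log(3p)$.
\item[\rm(ii)] Every repair scheme has bandwidth at least $(n-1)\log\frac1{\Ge+\gamma+1/q}\ge(n-1)(\log\frac1\Ge-1)$.
\item[\rm(iii)] Suppose that $|\Ge-p^{-u}|\ge2\gamma$ for all integers $u\ge0$. Then the least integer $b_0$ for which some repair scheme has all $M_j\le p^{b_0}$ is $\lceil\log_p\frac1\Ge\rceil$.
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:AG}, $\deg G=(1-\Ge)n+\g-1$.

(i) We have $1<\frac{1+\gamma}{\Ge-\gamma}\le1+\frac1\gamma\le q$, so $1\le b\le t$. Put $l=t-b$. Then
\[p^l\mu=\frac{q\mu}{p^b}\le\frac{(1+\gamma)n}{p^b}\le(\Ge-\gamma)n\le\Ge n-\g.\]
Hence $\deg G+p^l\mu\le n-1$, and Theorem \ref{thm:scheme}(a) applies with $d=n-1$. Since $\gamma\le\Ge/2<1/2$, we also have $p^b<p\,\frac{1+\gamma}{\Ge-\gamma}<3p/\Ge$.

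(ii) Proposition \ref{prop:AG} gives $\delta^\perp-1\ge\deg G-2\g+1\ge(1-\Ge-\gamma)n$. As $\delta^\perp-1\ge0$, this implies $\frac{\delta^\perp-1}{n-1}\ge1-\Ge-\gamma$. So in Theorem \ref{thm:lower},
\begin{equation}\label{eq:rho}
\rho\le\Ge+\gamma+\frac1q<\Ge+2\gamma\le2\Ge,
\end{equation}
and (ii) follows.

(iii) Put $b_1=\lceil\log_p\frac1\Ge\rceil\ge1$, so that $p^{-b_1}\le\Ge<p^{1-b_1}$. The hypothesis strengthens this to
\[p^{-b_1}+2\gamma\le\Ge\le p^{1-b_1}-2\gamma.\]
The left inequality gives $\Ge-\gamma\ge(1+\gamma)p^{-b_1}$. Hence $b\le b_1$ in (i), and $b_0\le b_1$. The right inequality and \eqref{eq:rho} give $\rho<p^{1-b_1}$. By Theorem \ref{thm:lower}, every scheme has $M_j>p^{b_1-1}$ for some $j$. Hence $b_0\ge b_1$.
\end{proof}

Specializing to the Garcia-Stichtenoth tower yields the main result.

\begin{cor}\label{cor:GS}
Let $q=r^2$, let $e\ge2$, and let $F_e$ be as in Proposition \ref{prop:GS}. Let $\mP$ consist of the $n=r^e(r-1)$ places above the split places listed there. Let $C=C_L((m-1)\Pin,\mP)$ with $2\g\le m\le n$.
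\begin{itemize}
\item[\rm(i)] If $0\le l\le t$ and $m-1+p^lr^{e-1}\le d\le n-1$, then $C$ is a strong $[n,m,d]$-regenerating code with bandwidth $d(\log q-l\log p)$.
\item[\rm(ii)] If $C$ has rate $1-\Ge$ with $\Ge\ge\frac2{r-1}$, then all conclusions of Theorem \ref{thm:main} hold with $\gamma=\frac1{r-1}$. Moreover, $b\log p\le\frac12\log q$.
\end{itemize}
\end{cor}
\begin{proof}
Take $x=x_1$. It has degree $\mu=r^{e-1}$ and no pole in $\mP$. A nonzero function in $\mL((m-1)\Pin)$ has fewer than $m$ zeros, so any $m$ coordinates determine the codeword. Part (i) now follows from Theorem \ref{thm:scheme}(a).

For (ii), we have $\g\le r^e=\gamma n$ and $q\mu=r^{e+1}=(1+\gamma)n$. Also $\Ge<1$, because $\dim C=m-\g\ge1$. So Theorem \ref{thm:main} applies. Finally, $\frac{1+\gamma}{\Ge-\gamma}\le1+\frac1\gamma=p^{t/2}$ and $t$ is even, so $b\le t/2$.
\end{proof}

As $m$ varies, the dimension $m-\g$ takes every value from $\g$ to $n-\g$. Every rate between $\gamma$ and $1-2\gamma$ is therefore approached by these codes as $e\to\infty$.

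\begin{rmk}
For general $d$, \cite[Theorem 3.4]{JLX17} gives a weak regenerating code with bandwidth at least $d(\log q-l\log p)$ under the condition $m+(p^l-1)(r^e+1)\le d$. If this holds with $l\ge1$, then the condition of Corollary \ref{cor:GS}(i) holds with $l+t/2-1$ in place of $l$. We thus save at least $\frac12\log q-\log p$ bits per helper for every such $d$.
\end{rmk}

\begin{rmk}\label{rmk:nonsquare}
Let $q$ be any non-prime prime power and let $F_e$ be as in Proposition \ref{prop:BBGS}. Let $\mP$ consist of the $n=(q-1)\mu_e$ places above $\F_q^*$, and take $x=x_1$. Since $\gamma_q\ge\frac1{q-1}$, the hypotheses of Theorem \ref{thm:main} on $F$ and $x$ hold for each fixed $\gamma>\gamma_q$ and all large $e$. One can always arrange that $\gamma_q\le1/(p^{\lfloor t/2\rfloor}-1)$.
\end{rmk}

\section{Codes from split function fields and Reed-Solomon codes}\label{sec:split}
Theorem \ref{thm:main} loses a term of order $\gamma/\Ge$ on each side, and it rounds the download up to whole symbols. Both losses disappear if the divisor is chosen to fit the scheme.

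Let $x\in F$ have degree $\mu$, and suppose that every place $x=\alpha$ with $\alpha\in\F_q^*$ splits completely in $F$. Let $\mP$ be the set of the $n=(q-1)\mu$ places above these. Fix $1\le l<t$ and put
\[\theta=\frac{p^l-1}{q-1},\qquad D=(p^l-1)(x)_\infty.\]
Then $\deg D=\theta n$, and
\begin{equation}\label{eq:theta}
\Bigl(1-\frac1q\Bigr)(1-\theta)=1-\frac{p^l}q.
\end{equation}
For $\alpha,\zeta\in\F_q$ we use the functions of \cite{DM17,JLX17},
\[f_{\alpha,\zeta}=\frac{L(\zeta(x-\alpha))}{x-\alpha}=\sum_{u=0}^la_u\zeta^{p^u}(x-\alpha)^{p^u-1}\in\mL(D).\]
They are $\F_p$-linear in $\zeta$. Let $P$ be a rational place at which $x$ is regular. If $x(P)=\alpha$, then $f_{\alpha,\zeta}(P)=a_0\zeta$. Otherwise $f_{\alpha,\zeta}(P)$ takes exactly $q/p^l$ values as $\zeta$ varies.

\subsection{Repairing every coordinate}

\begin{theorem}\label{thm:sharp}
Every coordinate of $C=C_\Omega(D,\mP)$ has a linear repair scheme with bandwidth
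\[(n-1)\log\frac q{p^l}+(\mu-1)\,l\log p\le(n-1)\Bigl(\log\frac q{p^l}+\frac{\log q}{q-1}\Bigr).\]
Every repair scheme for any coordinate of $C$ has bandwidth greater than $(n-1)\log\frac q{p^l}-2$.
\end{theorem}
\begin{proof}
We have $C^\perp=C_L(D,\mP)$. To repair coordinate $i$, put $\alpha=x(P_i)$ and apply Lemma \ref{lem:GW} with $w_j(\zeta)=f_{\alpha,\zeta}(P_j)$. The $\mu-1$ helpers with $x(P_j)=\alpha$ have $M_j=q$, and the others have $M_j=q/p^l$. This gives the stated bandwidth. The inequality holds because $\frac{\mu-1}{n-1}\le\frac1{q-1}$.

For the converse, $\delta^\perp\ge(1-\theta)n$ by Proposition \ref{prop:AG}. By \eqref{eq:LB} and \eqref{eq:theta},
\[\sum_{j\ne i}\frac1{M_j}\le(n-1)-\Bigl(1-\frac{p^l}q\Bigr)n+\Bigl(1-\frac1q\Bigr)<\frac{p^l}q\,n.\]
By the AM-GM inequality, the bandwidth exceeds $(n-1)\log\frac q{p^l}-(n-1)\log\frac n{n-1}$. The subtracted term is less than $2$.
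\end{proof}

Take the fields of Proposition \ref{prop:BBGS} with $x=x_1$, and suppose that $\theta>2\gamma_q$. By Proposition \ref{prop:AG}, these codes have rate at least $1-\theta$, relative distance at least $\theta-2\gamma_q$, and relative dual distance at least $1-\theta$. They form an asymptotically good family over $\F_q$ whose bandwidth is determined to within $\frac{\log q}{q-1}+o(1)$ bits per helper.

\subsection{Secret sharing}
Suppose now that $x$ has a rational zero $P_0$. For square $q$, this holds in the tower of Proposition \ref{prop:BBGS} with $u=v=1$ and $x=1/x_1$. Put $C'=C_\Omega(D,\mP\cup\{P_0\})$. To share a secret $s\in\F_q$ among $n$ players, choose a uniformly random $(c_0,\dots,c_n)\in C'$ with $c_0=s$, and give $c_j$ to player $j$.

\begin{theorem}\label{thm:LSSS}
In this scheme, fewer than $(1-\theta)n$ shares reveal nothing about the secret, and any $(1-\theta)n+2\g$ shares determine it. The secret can be recovered by downloading $\log\frac q{p^l}$ bits from each player.

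Conversely, consider any scheme, linear or not, that shares a $q$-ary secret among $n$ players so that fewer than $(1-\theta)n$ shares reveal nothing. Then recovering the secret from one message per player requires bandwidth at least $n\log\frac q{p^l}$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:AG}, the code $C'$ has length $n+1$, dual distance at least $(1-\theta)n+1$, and minimum distance at least $\theta n-2\g+2$. This gives the two thresholds. For the recovery, apply Lemma \ref{lem:GW} with $w_j(\zeta)=f_{0,\zeta}(P_j)$. No player has $x(P_j)=0$, so every $M_j$ equals $q/p^l$.

For the converse, let $\pi_s$ be the distribution of the messages when the secret is $s$. Lemma \ref{lem:spectral} applies with $Q=q$ and $T=(1-\theta)n$. Together with \eqref{eq:theta}, it gives $\frac1n\sum_j1/M_j\le p^l/q$. The AM-GM inequality finishes the proof.
\end{proof}

Thus \eqref{eq:LB} holds with equality for arbitrarily large $n$ over every fixed square field.

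\subsection{Reed-Solomon codes}

\begin{cor}
Let $1\le l<t$. For every coordinate of the RS code of length $q$ and dimension $q-p^l$ over $\F_q$, the minimum bandwidth over all repair schemes is $(q-1)\log\frac q{p^l}$.
\end{cor}
\begin{proof}
Take $F=\F_q(x)$ in Theorem \ref{thm:LSSS}. Then $C'$ is the dual of the full-length RS code of dimension $p^l$, which is the code in question. This settles the coordinate at $x=0$. The translations $x\mapsto x+\alpha$ preserve the code and move this coordinate to any other.
\end{proof}

The upper bound here, and its optimality among linear schemes, are due to \cite{GW16,DM17}. The corollary answers the question of \cite{GW16} for these codes: nonlinear repair gains nothing.

We close with a numerical comparison.

\begin{ex}{\rm
Consider the codes of Corollary \ref{cor:GS} with $e$ large and $d=n-1$. The table lists bits per helper. The entry for \cite{JLX17} is $\log q-l$ for the largest $l$ allowed by their Theorem 3.4; their bandwidth is slightly larger than this.
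\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$q$ & rate & \cite{JLX17} & Theorem \ref{thm:main}(i) & lower bound, average & lower bound, maximum\\\hline
$2^{8}$ & $0.65$ & $6$ & $2$ & $1.24$ & $2$\\
$2^{16}$ & $0.85$ & $11$ & $3$ & $2.69$ & $3$
\end{tabular}
\end{center}
The last column is the lower bound of Theorem \ref{thm:main}(ii) rounded up to a whole number of bits. In both cases no scheme can make every helper send fewer bits than ours does.}
\end{ex}

\end{document}
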